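\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\Sy}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{Pointwise-in-time error expansions of arbitrary order for semilinear and quasilinear subdiffusion equations on graded meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study L1 discretizations of semilinear and quasilinear subdiffusion equations of order $\alpha\in(0,1)$ on the graded mesh $t_m=(m/M)^r$, for solutions with an initial singularity of type $t^\sigma$. The pointwise-in-time error bound of Kelly and Kopteva has order at most $2-\alpha$. For smooth nonlinearities we show that it holds with any order $N\le r(1+\sigma-\alpha)$ once finitely many terms $M^{-\kappa}Y_\kappa(t_m)$, with $Y_\kappa$ independent of $M$, are subtracted from the error. In general this range of $N$ cannot be enlarged. For semilinear problems with compatible data we also resolve the discrete initial layer and obtain a complete asymptotic expansion for every $r\ge1$. As consequences, the leading error term is identified for every grading, and Richardson extrapolation attains any prescribed order.
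\end{abstract}

\section{Introduction}

Our main object is the semilinear problem
\begin{equation}\label{problem}
\pt_t^\alpha u+\LL u+f(u)=g\ \ \text{in }\Omega\times(0,1],\qquad
u=0\ \ \text{on }\pt\Omega,\qquad u(\cdot,0)=u_0\in L_\infty(\Omega),
\end{equation}
in a bounded Lipschitz domain $\Omega\subset\R^d$, $d\le3$. The operator
$\LL v=\sum_k\{-\pt_{x_k}(a_k\pt_{x_k}v)+b_k\pt_{x_k}v\}+cv$
has smooth coefficients that depend on $x\in\bar\Omega$, with $a_k>0$, $c\ge0$ and $c-\frac12\sum_k\pt_{x_k}b_k\ge0$. Coefficients that depend on $t$ and $u$ are treated in \S\ref{sec_quasi}.

Put $\omega(z):=z^{-\alpha}/\Gamma(1-\alpha)$ and $\mu:=-\omega'$. We write the Caputo derivative of order $\alpha\in(0,1)$ as
\begin{equation}\label{caputo}
\pt_t^\alpha v(t)=\int_{-\infty}^t\{v(t)-v(s)\}\,\mu(t-s)\,ds,\qquad v(s):=v(0)\ \text{ for }s<0 .
\end{equation}
On the graded mesh $t_m=(m/M)^r$, $r\ge1$, the L1 operator is $\delta_t^\alpha V^m:=\pt_t^\alpha V^I(t_m)$, where $V^I$ is the piecewise linear interpolant. Following Kelly and Kopteva \cite{KK}, we consider the schemes
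\begin{equation}\label{scheme}
\delta_t^\alpha U^m+\LL U^m+F(U^m,U^{m-1})=g(t_m),\qquad U^m=0\ \text{ on }\pt\Omega,\qquad U^0=u_0,
\end{equation}
under the following conditions.
\begin{itemize}
\item[\bf A1] (Consistency) $F\in C^\infty(\R^2)$ and $F(v,v)=f(v)$. We set $q:=2$ if $\pt_2F(v,v)\equiv0$, and $q:=1$ otherwise.
\item[\bf A2] (One-sided Lipschitz condition) $\pt_1F\ge-\lambda_0$ for some $\lambda_0\ge0$. For each bounded interval $J$ there is $\lambda_1$ such that $|F(v,w+z)-F(v,w)|\le\lambda_1|z|$ for $v,w\in J$ and $z\in\R$.
\item[\bf A3] (Initial singularity) For some $\sigma\ge0$ and all $l\ge0$, one has $\|\pt_t^l(u-u_0)\|_{L_\infty(\Omega)}\le C_l\,t^{\sigma-l}$.
\end{itemize}
The implicit choice $F=f(v)$ and the Newton-type choice $F=f(w)+(v-w)f'(w)$ have $q=2$. Convex splitting and the IMEX choice $F=f(w)$ have $q=1$. If $g$ is smooth in time, every bounded solution satisfies A3 with $\sigma=0$, and with $\sigma=\alpha$ if $u_0$ is in the domain of $\LL$ (Lemma~\ref{lem_reg}).

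Set $\nu:=1+\sigma-\alpha$. For $q=2$ and $\sigma\in(0,1)\cup(1,2)$, the main result of \cite[Theorems 3.5, 4.1 and 5.1]{KK} can be written as
\begin{equation}\label{KKbound}
\|U^m-u(t_m)\|\lesssim M^{-N}t_m^{\sigma-N/r},\qquad N=\min\{2-\alpha,\,r\nu\},
\end{equation}
with an extra factor $1+\ln m$ if $r\nu=2-\alpha$. It extends the bounds of \cite{SORG,KM,Ksemi,LQZ}. We go beyond \eqref{KKbound} in the following ways.

\begin{itemize}
\item The ceiling $2-\alpha$ is removed. There are functions $Y_\kappa$, independent of $M$, such that
\[
\Bigl\|U^m-u(t_m)-\sum_{\kappa<N}M^{-\kappa}Y_\kappa(t_m)\Bigr\|\lesssim M^{-N}t_m^{\sigma-N/r}\qquad\text{for every }N\le r\nu,
\]
where a logarithm may appear for $N=r\nu$ (Theorems~\ref{th_outer} and~\ref{th_quasi}). The exponents have the form $\kappa=i+l(2-\alpha)$ with integers $i,l\ge0$. For the value of $N$ in \eqref{KKbound} the sum is empty. Under A3 alone the range $N\le r\nu$ cannot be enlarged in general (Remark~\ref{rem_opt}).

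\item For semilinear problems with compatible data the ceiling $r\nu$ is removed as well. The error then has a complete expansion in powers of $M^{-1}$ and $\ln M$ for every $r\ge1$, the uniform mesh included (Theorem~\ref{th_full}). Its leading term is found in each of the cases $r\nu>2-\alpha$, $r\nu=2-\alpha$ and $r\nu<2-\alpha$ (Corollary~\ref{cor_lead}).

\item A fixed linear combination of a few L1 solutions converges with any prescribed order on a suitably graded mesh (Corollary~\ref{cor_extra}). In positive time this holds in the maximum norm for merely bounded $u_0$, and also for first-order IMEX schemes. By comparison, the recent pointwise-in-time bounds for the Alikhanov and L2 methods \cite{HCW,KW} concern schemes of fixed order, each with its own stability analysis.
\end{itemize}

The error expansions for the L1 scheme that we know of are for uniform meshes and solutions that are smooth up to $t=0$ \cite{DW,QS}. For linear problems on uniform meshes one can also use generating functions \cite{JLZ,YKF}, which are not available on graded meshes. We remove error terms one at a time, as in the classical theory for ordinary differential equations \cite{Gragg,HL}, and take the stability bound from \cite{KK}. The main new step is the analysis of the inverse L1 operator on the infinite mesh $\{m^r\}$ in Lemma~\ref{lem_key}.

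Our hypotheses are stronger than those needed for \eqref{KKbound}. In \cite{KK} the mesh may be quasi-graded, $F$ need not be smooth, and only two time derivatives of $u$ are used. We also leave open whether the expansion continues past the order $r\nu$ for smooth but incompatible Dirichlet data.

Sections~\ref{sec_stab} and~\ref{sec_trunc} contain the stability tools and the expansion of the truncation error. Semilinear problems are the subject of \S\S\ref{sec_outer}--\ref{sec_layer}, and quasilinear ones of \S\ref{sec_quasi}.

\smallskip
{\it Notation.} Constants in $\lesssim$ and $O(\cdot)$ are independent of $M$ and $m$, and $M$ is always taken sufficiently large. We put $\tau:=t_1=M^{-r}$ and $u^m:=u(t_m)$, and often use $M^{-1}=t_m^{1/r}/m$. Convolution over $(0,t)$ is denoted by $*$, and $I^\alpha v:=\{t^{\alpha-1}/\Gamma(\alpha)\}*v$.

Let $\Theta:=t\pt_t$. For a Banach space $X$ and $p\in\R$, the space $\WW_p=\WW_p(X)$ consists of the smooth functions $v:(0,1]\to X$ with
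\[
|v|_{p,k}:=\max_{i\le k}\,\sup_t\, t^{-p}\|\Theta^iv(t)\|<\infty\qquad\forall\,k\ge0 .
\]
By default $X=L_\infty(\Omega)$, so A3 says that $u-u_0\in\WW_\sigma$. Unless an initial value is prescribed, a function in $\WW_p$ is given the value $0$ at $t=0$ in \eqref{caputo} and in $v^I$. Then $\pt_t^\alpha v=(\omega*v)'\in\WW_{p-\alpha}$ for $p>-1$.

\section{Stability and the linearized problem}\label{sec_stab}

\begin{lemma}[{\cite[Theorem~2.2]{KK}}]\label{lem_stab}
Let $p,N\in\R$, $\lambda_0,\lambda_1\ge0$ and $N_p:=r(1+p-\alpha)$. If $V^0=0$ and
\[
(\delta_t^\alpha-\lambda_0)V^m-\lambda_1V^{m-1}\lesssim m^{-N}t_m^{p-\alpha}\qquad\forall\,m\ge1,
\]
then $V^m\lesssim m^{-\min\{N,N_p\}}t_m^p$, with an extra factor $1+\ln m$ if $N=N_p$.
\end{lemma}

This is the cited theorem with $\gamma=(N-N_p)/r$, multiplied by $\tau^{p-\alpha}$.

We regard $\LL$ as an operator in $L_\infty(\Omega)$ with domain $D(\LL):=\{v\in H^1_0\cap L_\infty:\LL v\in L_\infty\}$. The weak maximum principle gives
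\begin{equation}\label{resolvent}
\|(z+\LL)^{-1}\|\le z^{-1}\qquad\forall\,z>0 .
\end{equation}
The scheme \eqref{scheme} has a unique solution in $D(\LL)$; see the proof of \cite[Theorem~4.1]{KK}.

Denote the truncation error by $\TT v^m:=\delta_t^\alpha v(t_m)-\pt_t^\alpha v(t_m)$. If $w^0=0$ and $w^m\in D(\LL)$, the residual of $u+w$ in \eqref{scheme} is
\begin{equation}\label{residual}
\begin{aligned}
R(w)^m&=\TT u^m+\delta_t^\alpha w^m+\NN(w)^m,\\
\NN(w)^m&:=\LL w^m+F(u^m+w^m,u^{m-1}+w^{m-1})-f(u^m).
\end{aligned}
\end{equation}
If $\|w^m\|\lesssim1$, then $e:=U-u-w$ satisfies
\begin{equation}\label{err_ineq}
(\delta_t^\alpha-\lambda_0)\|e^m\|-\lambda_1\|e^{m-1}\|\le\|R(w)^m\| .
\end{equation}
Indeed, with $v:=u+w$, condition A2 gives $F(U^m,U^{m-1})-F(v^m,v^{m-1})=c^me^m+\rho^m$, where $c^m\ge-\lambda_0$ and $|\rho^m|\le\lambda_1|e^{m-1}|$. The off-diagonal coefficients of $\delta_t^\alpha$ are negative, so \eqref{err_ineq} follows from the weak maximum principle, as in \cite[\S4.1]{KK}.

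The coefficients of our expansions will solve equations with the linearized operator
\[
A(t):=\LL+f'(u(t)).
\]

\begin{lemma}[linear problems with singular data]\label{lem_lin}
Let $\LL$ be a closed operator in a Banach space $X$ that satisfies \eqref{resolvent}. Let $V\in\WW_0(\BB(X))$, $p>\alpha-1$ and $G\in\WW_{p-\alpha}$. Then there is a unique $Y\in\WW_p$, with values in $D(\LL)$, such that $\pt_t^\alpha Y+\LL Y+VY=G$ on $(0,1]$.
\end{lemma}

\begin{proof}
A Neumann series about large real $z$ gives $\|(z+\LL)^{-1}\|\lesssim1/\operatorname{Re}z$ in the right half-plane. Hence $\|(z^\alpha+\LL)^{-1}\|\lesssim|z|^{-\alpha}$ in a sector $|\arg z|\le\varphi$ with $\varphi>\pi/2$. The inverse Laplace transform $E$ of $(z^\alpha+\LL)^{-1}$, taken along a Hankel contour, therefore satisfies
\begin{equation}\label{E_id}
E\in\WW_{\alpha-1}(\BB(X)),\qquad \omega*E+\LL(1*E)=\mathrm{Id}.
\end{equation}
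From $E*G(t)=t\int_0^1E(t(1-y))G(ty)\,dy$ and the Leibniz rule for $\Theta$, we obtain
\begin{equation}\label{E_bound}
|E*G|_{\beta+\alpha,k}\le C_k\,|G|_{\beta,k}\int_0^1(1-y)^{\alpha-1}y^\beta\,dy\qquad\forall\,\beta>-1,
\end{equation}
with $C_k$ independent of $\beta$.

Let $V=0$ first. For $Y\in\WW_p$ one has $\omega*Y\to0$ as $t\to0$. Since $\LL$ is closed, the equation is equivalent to $\omega*Y+\LL(1*Y)=1*G$. By \eqref{E_id}, $Y=E*G$ solves this. Conversely, convolution with $E$ shows that any solution equals $E*G$.

For general $V$ the equation is thus equivalent to $Y=E*(G-VY)$. Each application of $E*(V\,\cdot)$ raises the weight by $\alpha$, and the integral in \eqref{E_bound} tends to $0$ as $\beta\to\infty$. So the Neumann series converges in every norm $|\cdot|_{p,k}$, and the solution is unique.
\end{proof}

\begin{lemma}[A3 in terms of the data]\label{lem_reg}
Let $g\in\WW_0$, and let $u$ be a bounded solution of \eqref{problem} in the mild sense $u=(\omega*E)u_0+E*(g-f(u))$. Then $u$ satisfies \eqref{problem} for every $t>0$, and A3 holds with $\sigma=0$. If $u_0\in D(\LL)$, it holds with $\sigma=\alpha$.
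\end{lemma}

\begin{proof}
Modify $f$ outside the range of $u$ so that it has compact support. The Picard iterates $v_n$, started from $0$, lie in $\WW_0$ and converge uniformly to $u$. Suppose that $\Theta^iv_n$ is bounded uniformly in $n$ for $i<k$. Then
\[
\|\Theta^kv_{n+1}\|\le C_k+C\,I^\alpha\|\Theta^kv_n\|,
\]
so $\Theta^kv_n$ is uniformly bounded too. Hence $u\in\WW_0$, and the equation follows from \eqref{E_id} as above. For $u_0\in D(\LL)$ one has
\begin{equation}\label{u_rep}
u-u_0=E*\bigl(g-f(u)-\LL u_0\bigr),
\end{equation}
which is in $\WW_\alpha$ by \eqref{E_bound}.
\end{proof}

\begin{remark}[other spatial operators]\label{rem_ode}
In \S\S\ref{sec_outer}--\ref{sec_layer} the operator $\LL$ enters only through \eqref{resolvent} and \eqref{err_ineq}. The results therefore also apply to periodic boundary conditions and to problems without spatial derivatives ($X=\R$, $\LL=0$).
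\end{remark}

\section{Expansion of the truncation error}\label{sec_trunc}

By \eqref{caputo}, $\TT v^m=\int_0^{t_m}(v-v^I)(s)\,\mu(t_m-s)\,ds$. We rescale $t_m$ to $1$. For use in \S\ref{sec_layer}, we also allow a Taylor polynomial to be removed from the kernel. Let $\mu(1-s)=\sum_{k\ge0}\mu_ks^k$, and for $n\ge0$ set
\[
k_n(s):=\mu(1-s)-\sum_{k<n}\mu_ks^k,\qquad J_m(v):=\int_0^1(v-v^I)\,k_n\,ds,
\]
where $v^I$ now interpolates at the nodes $(j/m)^r$, $0\le j\le m$. The next lemma is an Euler--Maclaurin formula with a singular endpoint, in the spirit of \cite{Navot}. The constant
\[
c_\alpha:=-\zeta(\alpha-1)/\Gamma(2-\alpha)>0
\]
is known from the uniform mesh; see, e.g., \cite{Dimitrov}.

\begin{lemma}\label{lem_EM}
Let $0<N<\rho:=r(p+n+1)$. There are an integer $k$ and continuous linear maps $\ell_\kappa:\WW_p(X)\to X$, indexed by $\kappa\in\{i,\ i-\alpha:\ i=2,3,\ldots\}$, such that
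\begin{equation}\label{EM}
J_m(v)=\sum_{\kappa<N}m^{-\kappa}\ell_\kappa(v)+O\bigl(m^{-N}|v|_{p,k}\bigr)\qquad\forall\,m\ge1 .
\end{equation}
If $N>2-\alpha$, then $\ell_{2-\alpha}(v)=-c_\alpha r^{2-\alpha}v''(1)$.
\end{lemma}

\begin{proof}
We may assume $m\ge4$. Put $\eta:=1/m$ and $s=y^r$, so that the nodes are $y=j\eta$, and fix an integer $L>\rho+1$. All quantities below are linear in $v$, and their bounds involve finitely many derivatives of $v$. Terms of size $O(\eta^\rho\ln m)$ go into the remainder. This applies to the first two cells, which contribute $O(\eta^\rho)$.

For $y\ge2\eta$, let $\vartheta$ be the fractional part of $y/\eta$, and let $x:=\eta/y\le\frac12$. The cell containing $s$ has the endpoints $s_-=s(1-\vartheta x)^r$ and $s_+=s(1+(1-\vartheta)x)^r$, and
\[
(v-v^I)(s)=-(s-s_-)(s_+-s)\,v[s_-,s,s_+].
\]
The divided difference is an average of $\frac12v''$, by the Hermite--Genocchi formula. Taylor's formula in $x$ thus represents $v-v^I$ as a finite sum of terms
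\[
(\eta/y)^i\,\pi(\vartheta)\,\Theta^jv(s),\qquad 2\le i<L,
\]
where $\pi$ is a polynomial with $\pi(0)=\pi(1)=0$, plus $O((1-\vartheta)(\eta/y)^Ls^p)$. Since $1-\vartheta\le\min\{1,(1-y)/\eta\}$, this last term contributes $O(\eta^\rho+\eta^{L-\alpha})=O(\eta^\rho)$.

It remains to expand $\eta^i\int_{2\eta}^1\pi(\vartheta)\Phi(y)\,dy$, where $\Phi(y):=ry^{r-1-i}(\Theta^jv)(y^r)\,k_n(y^r)$. Note that
\begin{equation}\label{Phi}
\|\Phi^{(l)}(y)\|\lesssim y^{\rho-1-i-l}\ \text{ on }(0,\tfrac12],\qquad
\Phi=(1-y)^{-1-\alpha}\varphi_1+\varphi_2\ \text{ on }[\tfrac12,1),
\end{equation}
with $\varphi_1,\varphi_2$ smooth on $[\frac12,1]$. On the last cell, Taylor expansion of $\varphi_1$ and $\varphi_2$ produces the powers $\eta^{i+l-\alpha}$ and $\eta^{i+l+1}$, $l\ge0$. The integrals converge because $\pi(1)=0$.

On $[2\eta,1-\eta]$ write $\pi(\vartheta)=\bar\pi+\pi_0(y/\eta)$, where $\pi_0$ is $1$-periodic with mean zero. For the constant $\bar\pi$ we use \eqref{Phi}. The term $\eta^i\int_{2\eta}^{1/2}\Phi$ is a multiple of $\eta^i$ plus $O(\eta^\rho\ln m)$, and $\eta^i\int_{1/2}^{1-\eta}\Phi$ expands in the powers $\eta^{i+l}$ and $\eta^{i+l-\alpha}$.

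Let $\pi_l$ be the periodic antiderivative of $\pi_{l-1}$ with mean zero. Then
\[
\int_{2\eta}^{1-\eta}\!\pi_0(y/\eta)\Phi\,dy
=-\sum_{l=1}^L(-\eta)^l\pi_l(0)\bigl[\Phi^{(l-1)}\bigr]_{2\eta}^{1-\eta}
+(-\eta)^L\!\int_{2\eta}^{1-\eta}\!\pi_L(y/\eta)\Phi^{(L)}dy .
\]
After multiplication by $\eta^i$, the terms at $2\eta$ are $O(\eta^\rho)$, and those at $1-\eta$ expand in the same powers as before. In the last integral we have
\[
\Phi^{(L)}(y)=\sum_{l=0}^Lc_l(1-y)^{l-1-\alpha-L}+O\bigl((1-y)^{-\alpha}+y^{\rho-1-i-L}\bigr).
\]
The $O$-term contributes $O(\eta^\rho)$. As $1/\eta=m$ is an integer, the $l$th power contributes a multiple of
\[
\eta^{i+l-\alpha}\int_1^{m-2}\pi_L(-z)\,z^{l-1-\alpha-L}\,dz=\mathrm{const}\cdot\eta^{i+l-\alpha}+O(\eta^{i+L}).
\]
This proves \eqref{EM}.

If $N>2-\alpha$, then $\ell_{2-\alpha}(v)=\lim m^{2-\alpha}J_m(v)$, and the range $y\le\frac12$ does not contribute to the limit. The leading part of $v-v^I$ is $-\frac12\vartheta(1-\vartheta)(r\eta/y)^2s^2v''(s)$. The substitution $1-y=\eta z$ and dominated convergence give
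\[
\ell_{2-\alpha}(v)=-r^{2-\alpha}v''(1)\int_0^\infty\tfrac12\{z\}(1-\{z\})\,\mu(z)\,dz,
\]
where $\{z\}$ is the fractional part. Integration by parts turns the integral into $\int_0^\infty(\frac12-\{z\})\,\omega(z)\,dz$. This equals $c_\alpha$, by the classical formula $\zeta(s)=s\int_0^\infty(\frac12-\{z\})z^{-s-1}dz$ for $-1<s<0$.
\end{proof}

\begin{corollary}[truncation error]\label{cor_trunc}
Let $v\in\WW_p$ and $0<N<r(p+1)$. Then, with $\kappa$ as in Lemma~\ref{lem_EM},
\[
\TT v^m=\sum_{\kappa<N}m^{-\kappa}\,T_\kappa v(t_m)+O(m^{-N}t_m^{p-\alpha}),\qquad T_\kappa v\in\WW_{p-\alpha}.
\]
If $N>2-\alpha$, then $T_{2-\alpha}v=-c_\alpha(rt)^{2-\alpha}v''$.
\end{corollary}

\begin{proof}
With $n=0$ one has $\TT v^m=t_m^{-\alpha}J_m(v(t_m\,\cdot))$. Put $T_\kappa v(t):=t^{-\alpha}\ell_\kappa(v(t\,\cdot))$. The map $t\mapsto v(t\,\cdot)$ is smooth with values in $\WW_p$. It satisfies $t\pt_t[v(t\,\cdot)]=(\Theta v)(t\,\cdot)$ and $|v(t\,\cdot)|_{p,k}\le t^p|v|_{p,k}$, which gives all assertions.
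\end{proof}

\section{Error expansion for semilinear equations}\label{sec_outer}

Let $K_0:=\{i+l(2-\alpha):\ i,l=0,1,2,\ldots\}$. Set $K:=K_0\setminus\{0\}$ if $q=1$, and $K:=K_0\setminus\{0,1\}$ if $q=2$.

\begin{theorem}[pointwise-in-time error expansion]\label{th_outer}
Let $u$ solve \eqref{problem}, let A1--A3 hold, and let $r\ge1$. For $\kappa\in K$, $\kappa<r\nu$, there are functions $Y_\kappa\in\WW_{\sigma-\kappa/r}$, independent of $M$, with the following property. For every $N\in(0,r\nu]$,
\begin{equation}\label{outer}
\Bigl\|U^m-u(t_m)-\sum_{\kappa\in K,\ \kappa<N}M^{-\kappa}Y_\kappa(t_m)\Bigr\|_{L_\infty(\Omega)}\lesssim M^{-N}t_m^{\sigma-N/r}\qquad\forall\,m=1,\ldots,M,
\end{equation}
with an extra factor $1+\ln m$ if $N=r\nu\in K$.
\end{theorem}

The meshes with $M,2M,4M,\ldots$ steps are nested. We indicate the number of steps by a subscript.

\begin{corollary}[extrapolation to any order]\label{cor_extra}
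Given $N>0$, define the weights $\gamma_i$ by
\[
\sum_i\gamma_iz^i=\prod_{\kappa\in K,\ \kappa<N}\frac{z-2^{-\kappa}}{1-2^{-\kappa}} .
\]
If $r>N/\nu$, then, under the conditions of Theorem~\ref{th_outer},
\[
\Bigl\|\sum_i\gamma_iU_{2^iM}^{2^im}-u(t_m)\Bigr\|_{L_\infty(\Omega)}\lesssim M^{-N}t_m^{\sigma-N/r}.
\]
Thus the order is $N$ in positive time, and it is $N$ globally in time if $r\sigma\ge N$.
\end{corollary}

\begin{proof}
Use \eqref{outer} with $\sum_i\gamma_i=1$ and $\sum_i\gamma_i2^{-i\kappa}=0$ for $\kappa\in K$, $\kappa<N$.
\end{proof}

For example, if $q=2$, two L1 solutions give order $2$, and three give order $3-\alpha$.

\begin{proof}[Proof of Theorem~\ref{th_outer}]
Fix $N_*\in(r\nu,\,r(1+\sigma))$. We say that a family $z^m$, defined for all $1\le m\le M$, belongs to $\Sy_p$ if
\begin{equation}\label{S_def}
z^m=\sum_{\kappa\in K_0,\ \kappa<N_*}m^{-\kappa}z_\kappa(t_m)+O(m^{-N_*}t_m^p),
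\end{equation}
with $z_\kappa\in\WW_p$ independent of $M$. Its \emph{order} is the least $\kappa$ with $z_\kappa\ne0$, or $N_*$ if there is none. A family of order $\kappa$ is $O(m^{-\kappa}t_m^p)$. We use three rules.
\begin{itemize}
\item[(a)] $\Sy_p\cdot\Sy_{p'}\subset\Sy_{p+p'}$. The order of a product is at least the sum of the orders, capped at $N_*$.
\item[(b)] If $z\in\Sy_p$ and $z^0=0$, then $z^{m-1}-z^m$ is in $\Sy_p$. Its order is at least that of $z$ plus one, capped at $N_*$. For $m\ge2$ this is Taylor's formula with $t_{m-1}=t_m(1-1/m)^r$. For $m=1$ all terms in \eqref{S_def} have the size of the remainder.
\item[(c)] Let $z\in\Sy_0$, and let $\phi$ be a smooth map whose derivatives are bounded on bounded sets. Then $\phi(z)\in\Sy_0$, and $\phi(z)-\phi(z_0(t_m))$ has positive order. This is Taylor's formula about $z_0(t_m)$, combined with (a).
\end{itemize}

We start from $w=0$. By Corollary~\ref{cor_trunc}, $\TT u=\TT(u-u_0)$ is in $\Sy_{\sigma-\alpha}$ and has order at least $2-\alpha$, capped at $N_*$. By A1, $\NN(0)^m$ is a smooth function of $(u^m,u^{m-1})$ times $(u^{m-1}-u^m)^q$. Hence $R(0)\in\Sy_{\sigma-\alpha}$, and its order lies in $K\cup\{N_*\}$.

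Now suppose that $w\in\Sy_\sigma$ has positive order and values in $D(\LL)$, and that $R(w)\in\Sy_{\sigma-\alpha}$ has order $\kappa\in(0,r\nu)$. The leading term of $R(w)$ can be written as $M^{-\kappa}G(t_m)$, where
\[
G\in\WW_{p-\alpha},\qquad p:=\sigma-\kappa/r>\alpha-1 .
\]
By Lemma~\ref{lem_lin}, there is $Y_\kappa\in\WW_p$ with $(\pt_t^\alpha+A)Y_\kappa=-G$. Put $y^m:=M^{-\kappa}Y_\kappa(t_m)$ and $y^0:=0$. Then $y\in\Sy_\sigma$ has order $\kappa$, and \eqref{residual} gives
\begin{equation}\label{step}
R(w+y)=\bigl[R(w)-M^{-\kappa}G\bigr]+M^{-\kappa}\,\TT Y_\kappa+\bigl[\NN(w+y)-\NN(w)-Ay\bigr].
\end{equation}
Each of the three terms is in $\Sy_{\sigma-\alpha}$ and has order greater than $\kappa$. For the first this holds by the choice of $G$. For the second, apply Corollary~\ref{cor_trunc} with $N_*-\kappa<r(p+1)$ in place of $N$. Since $f'(v)=(\pt_1F+\pt_2F)(v,v)$, the third equals
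\[
\{F_1^m-\pt_1F(u^m,u^m)\}\,y^m+\{F_2^m-\pt_2F(u^m,u^m)\}\,y^m+F_2^m\,(y^{m-1}-y^m),
\]
where
\[
F_i^m:=\int_0^1\pt_iF\bigl(u^m+w^m+\theta y^m,\ u^{m-1}+w^{m-1}+\theta y^{m-1}\bigr)\,d\theta,
\]
so rules (a)--(c) apply.

Replace $w$ by $w+y$ and repeat, setting $Y_\kappa:=0$ for exponents that are skipped. The set $K$ is locally finite, so after finitely many steps $w=\sum_{\kappa<N}M^{-\kappa}Y_\kappa$, and $R(w)$ has an order $N'\ge N$ in $K\cup\{N_*\}$. In particular, $N'>r\nu$ if $N=r\nu\notin K$. We have $\|w^m\|\lesssim1$ and $\|R(w)^m\|\lesssim m^{-N'}t_m^{\sigma-\alpha}$. Now \eqref{err_ineq} and Lemma~\ref{lem_stab} with $p=\sigma$ give \eqref{outer}, because $m^{-N}t_m^\sigma=M^{-N}t_m^{\sigma-N/r}$.
\end{proof}

\begin{remark}[the case $1<\sigma<2$]
For such $\sigma$, the hypothesis of \cite{KK} allows an additional term $tu_1$ in $u$. For $q=2$, so does Theorem~\ref{th_outer}. Its proof uses only $u\in\WW_0$ and $R(0)\in\Sy_{\sigma-\alpha}$. The latter still holds, since $\TT$ annihilates $tu_1$ and $\NN(0)\in\Sy_2$.
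\end{remark}

\section{The initial layer and complete expansions for any grading}\label{sec_layer}

At the order $r\nu$, the errors made in the first few steps become visible at later times. To expand them we need an expansion of $u$ at $t=0$.

Fix finitely many positive numbers, among them $\alpha$ and $1$, and let $B$ be the set of their nonempty finite sums, repetitions allowed. For $0<\sigma<\bar\sigma$ we assume that
\begin{equation}\label{u_exp}
\tilde u:=u-u_0-\sum_{\beta\in B,\ \sigma\le\beta<\bar\sigma}t^\beta u_\beta\ \in\ \WW_{\bar\sigma}.
\end{equation}
Let $\Lambda$ be the set of nonempty finite sums of the numbers
\[
1,\qquad 2-\alpha,\qquad r(1+\beta-\alpha)\quad(\beta\in B).
\]
It is locally finite. We call a subspace $\DD\subset D(\LL)$ \emph{invariant} if $\LL\DD\subset\DD$ and
$(\pt^kF)(u_0,u_0)\,v_1\cdots v_k\in\DD$
for every partial derivative $\pt^kF$ of order $k\ge1$ and all $v_1,\ldots,v_k\in\DD$.

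\begin{theorem}[expansion beyond the order $r\nu$]\label{th_full}
Let A1, A2 and \eqref{u_exp} hold. Suppose that either all $u_\beta$ lie in one invariant subspace $\DD$, or $\bar\sigma\le\sigma+\alpha$ and all $u_\beta$ lie in $D(\LL)$. Then, for every $r\ge1$ and $0<N<r(1+\bar\sigma-\alpha)$,
\begin{equation}\label{full}
\Bigl\|U^m-u(t_m)-\sum_{\kappa\in\Lambda,\ \kappa\le N}\ \sum_{l=0}^{l_\kappa}M^{-\kappa}(\ln M)^l\,Y_{\kappa,l}(t_m)\Bigr\|_{L_\infty(\Omega)}\lesssim M^{-N}t_m^{\sigma-N/r}
\end{equation}
for $m=1,\ldots,M$. The functions $Y_{\kappa,l}$ are smooth on $(0,1]$ and do not depend on $M$, $N$ or $\bar\sigma$. In particular, if \eqref{u_exp} holds with $u_\beta\in\DD$ for arbitrarily large $\bar\sigma$, then \eqref{full} holds for all $r\ge1$ and all $N$.
\end{theorem}

In the latter case extrapolation gives any order in positive time on any of our meshes. It suffices to use the roots $2^{-\kappa}$, $\kappa\in\Lambda$, $\kappa\le N$, with multiplicities $l_\kappa+1$ in Corollary~\ref{cor_extra}.

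\begin{remark}[compatible data]
Let $\DD$ be invariant, let $g\in C^\infty([0,1];L_\infty(\Omega))$, and suppose that $u_0$, $f(u_0)$ and all $\pt_t^lg(0)$ lie in $\DD$. Then \eqref{u_exp} holds for every $\bar\sigma$, with $\sigma=\alpha$, $u_\beta\in\DD$, and $B$ generated by $\alpha$ and $1$. To see this, start from Lemma~\ref{lem_reg} and insert \eqref{u_exp} into the right-hand side of \eqref{u_rep}. Taylor's formula for $f$ and repeated use of
\[
E*(t^\beta v)=\frac{\Gamma(\beta+1)}{\Gamma(\beta+\alpha+1)}\bigl\{t^{\beta+\alpha}v-E*(t^{\beta+\alpha}\LL v)\bigr\},\qquad v\in D(\LL),
\]
give \eqref{u_exp} with $\bar\sigma+\alpha$ in place of $\bar\sigma$.

Without spatial derivatives one takes $\DD=\R$. For periodic problems with smooth data one takes all smooth periodic functions. For the Dirichlet problem, $C_0^\infty(\Omega)$ is invariant whenever $u_0$ is smooth. If $\Omega$ is a box, $\LL=-\Delta$ and $F$ is odd, as for the Allen--Cahn equation, then the space of sine series with rapidly decaying coefficients is invariant whenever it contains $u_0$.
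\end{remark}

\subsection{The L1 operator on the infinite graded mesh}

Let $s_m:=m^r=t_m/\tau$ for $m\ge0$, and $h_m:=s_m-s_{m-1}$. Denote by $\hat\delta$ and $\hat\TT$ the L1 operator and the truncation error on this mesh, so that $\delta_t^\alpha=\tau^{-\alpha}\hat\delta$. By scaling, Lemma~\ref{lem_stab} with $\lambda_0=\lambda_1=0$ holds for $\hat\delta$, with $s_m$ in place of $t_m$.

For $\beta\in\R$, let $\PP_\beta$ be the space of real sequences with $a_0=0$ that have an asymptotic expansion
\[
a_m\sim s_m^\beta\sum_{\kappa\in\Lambda}m^{-\kappa}P_\kappa(\ln m)\qquad\text{as }m\to\infty,
\]
with polynomials $P_\kappa$. Finitely supported sequences belong to every $\PP_\beta$.

\begin{lemma}\label{lem_key}
Let $\beta\in B$. Then $\hat\TT s^\beta\in\PP_{\beta-\alpha}$, and $\hat\delta$ is a bijection from $\PP_\beta$ onto $\PP_{\beta-\alpha}$.
\end{lemma}

\begin{proof}
For integers $k\ge0$, both $\beta+k$ and $\beta+\alpha+k$ are in $B$. By the definition of $\Lambda$,
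\begin{equation}\label{special}
\{s_m^{\alpha-1-k}\}\in\PP_\beta,\qquad \{s_m^{-1-\alpha-k}\}\in\PP_{\beta-\alpha}.
\end{equation}

(i) \emph{The forward map.} Let $a\in\PP_\beta$. With $k_n$ from \S\ref{sec_trunc}, define
\[
D_nv(t):=\omega(t)v(t)+\int_0^t\bigl\{v(t)\,\mu(t-y)-v(y)\,t^{-1-\alpha}k_n(y/t)\bigr\}\,dy .
\]
Then
\[
\hat\delta a_m=D_na^I(s_m)-\sum_{k<n}\mu_k\,s_m^{-1-\alpha-k}\int_0^{s_m}y^ka^I(y)\,dy .
\]
The integral of $y^ka^I$ over the $j$th cell has an expansion in terms $j^{r(\beta+k+1)-1-\kappa}(\ln j)^l$, $\kappa\in\Lambda$. By the Euler--Maclaurin formula, each term of the sum over $k$ is therefore in $\PP_{\beta-\alpha}$. The constant of summation is covered by \eqref{special}.

Given $L$, write $a$ as a finite linear combination of samples of functions $v(y)=y^p(\ln y)^l$, plus a sequence that is $O(s_m^{-L})$. If $n>L$, this last sequence contributes $O(s_m^{-L})$ to $D_na^I(s_m)$, because $h_j\ge1$ and $k_n(s)=O(s^n)$ near $0$. For $n$ large, homogeneity shows that $D_nv(t)$ is $t^{p-\alpha}$ times a polynomial in $\ln t$. Moreover,
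\[
D_nv^I(s_m)-D_nv(s_m)=s_m^{p-\alpha}\sum_{i=0}^l\binom li(\ln s_m)^{l-i}\,J_m\bigl(y^p(\ln y)^i\bigr).
\]
Lemma~\ref{lem_EM} expands this up to $O(s_m^{-L})$ once $n$ is large enough. As $L$ is arbitrary, $\hat\delta a\in\PP_{\beta-\alpha}$.

The same argument expands $\hat\delta s^\beta$, with one additional term for $\kappa=0$. By Lemma~\ref{lem_EM} with $n=0$, that term is $\pt^\alpha s^\beta$. Hence $\hat\TT s^\beta\in\PP_{\beta-\alpha}$.

\smallskip
(ii) \emph{Reduction to a gain in decay.} The operator $\hat\delta$ is triangular with a positive diagonal, so it is invertible on sequences. Let $\hat\delta a\in\PP_{\beta-\alpha}$. By Lemma~\ref{lem_stab}, $a$ grows at most polynomially. Put $\chi:=(1-\alpha)/r$. We shall prove the following.

\smallskip
\emph{Claim. If $e_0=0$, $z:=\hat\delta e\in\PP_{\beta-\alpha}$ and $e_m=O(s_m^p)$ with $p\notin\mathbb Z$, then $e_m-\tilde e_m=O(s_m^{p-\chi}\ln s_m)$ as $m\to\infty$, for some $\tilde e\in\PP_\beta$.}
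\smallskip

By (i), $e-\tilde e$ satisfies the hypotheses of the claim with any noninteger exponent greater than $p-\chi$. Iterating from $e=a$, we find that $a\in\PP_\beta+O(s_m^{-L})$ for every $L$. This means that $a\in\PP_\beta$.

To prove the claim, first change finitely many $e_m$ so that
\[
\int_0^\infty y^ke^I(y)\,dy=0\qquad\text{for all integers }0\le k<-p-1 .
\]
This is possible because these functionals are linearly independent on finitely supported sequences: a nonzero polynomial has constant sign on the support of a distant hat function. By (i), the hypotheses are preserved.

Let $\psi:=(e^I)'$, with the value $\psi_j$ on $(s_{j-1},s_j)$, and let $G:=\pt^\alpha e^I=\omega*\psi$. Then $G(s_m)=z_m$. Take $\eps\in(0,\frac12]$, take $m$ so large that $h_m\le\frac12\eps s_m$, and put $s_*:=(1-\eps)s_m$. For $t\in[s_{m-1},s_m]$ write $G=G_1+G_2$, where
\[
G_1(t):=\omega(t-s_*)\,e^I(s_*)-\int_0^{s_*}\mu(t-y)\,e^I(y)\,dy,\qquad
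G_2(t):=\int_{s_*}^t\omega(t-y)\,\psi(y)\,dy .
\]
We have
\begin{equation}\label{G1}
|G_1(t)|+s_m|G_1'(t)|\le C_\eps\,s_m^{p-\alpha}.
\end{equation}
For $p>-1$ this is immediate. Otherwise let $n$ be the number of vanishing moments, and subtract from $\mu(t-y)$ and $\mu'(t-y)$ their Taylor polynomials in $y$ of degree $n-1$. For the polynomials use $\int_0^{s_*}y^ke^I=-\int_{s_*}^\infty y^ke^I=O(s_m^{p+k+1})$. For the remainders use $p+n>-1$.

\smallskip
(iii) \emph{A bound on the slopes.} We show that
\begin{equation}\label{slope}
|\psi_j|\lesssim s_j^{p-1}.
\end{equation}
It suffices to bound $|\psi_m|s_m^{1-p}$ at the large indices $m$ where it is at least as great as all its predecessors. At such an index we may assume $\psi_m>0$. Then
\[
|\psi(y)|\le\psi_m\{1+C(s_m-y)/s_m\}\qquad\text{on }(s_*,s_m).
\]
Here and below, $C$ is independent of $\eps$. A direct calculation gives
\[
G_2(s_m)-G_2(s_{m-1})=\psi_m\!\int_{s_{m-1}}^{s_m}\!\!\omega(t-s_*)\,dt
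+\int_{s_*}^{s_{m-1}}\!\!\{\psi_m-\psi(y)\}\{\omega(s_{m-1}-y)-\omega(s_m-y)\}\,dy .
\]
Since $x^\alpha\ge x$ on $[0,1]$, one has
\[
0\le(s_m-y)\{\omega(s_{m-1}-y)-\omega(s_m-y)\}\le h_m\,\omega(s_{m-1}-y).
\]
Together with \eqref{G1}, this yields
\begin{equation}\label{lower}
(z_m-z_{m-1})/h_m\ge\{\omega(\eps)-C\}\,\psi_ms_m^{-\alpha}-C_\eps s_m^{p-\alpha-1}.
\end{equation}

On the other hand, $z\in\PP_{\beta-\alpha}$. If its expansion is nonzero, comparison with the leading term gives $|z_m-z_{m-1}|\le C|z_m|/m$ for large $m$. If the expansion is zero, $z$ decays faster than any power. Also, $h_m$ is comparable to $s_m/m$, and
\begin{equation}\label{z_bound}
|z_m|\le|G_1(s_m)|+|G_2(s_m)|\le C_\eps s_m^{p-\alpha}+Cs_m^{1-\alpha}\sup_{(s_*,s_m)}|\psi| .
\end{equation}
In both cases $|z_m-z_{m-1}|/h_m\le C\psi_ms_m^{-\alpha}+C_\eps s_m^{p-\alpha-1}$. Now fix $\eps$ so small that $\omega(\eps)$ exceeds the sum of the two constants $C$ here and in \eqref{lower}. Then \eqref{slope} follows.

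\smallskip
(iv) \emph{Return to the continuous operator.} For $t\in[s_{m-1},s_m]$, the bounds \eqref{G1} and \eqref{slope} give
\[
|G(t)-z_m|\lesssim h_ms_m^{p-\alpha-1}+h_m^{1-\alpha}s_m^{p-1}\lesssim s_m^{p-\alpha-\chi}.
\]
By \eqref{z_bound} and \eqref{slope}, $z_m=O(s_m^{p-\alpha})$. So every term of the expansion of $z$ obeys this bound, and varies by $O(m^{-1}s_m^{p-\alpha})$ over the $m$th cell. Consequently,
\[
G(t)=\tilde G(t)+O(t^{p-\alpha-\chi})\qquad\text{for }t\ge1,
\]
where $\tilde G$ is a finite linear combination of the functions $t^{\beta-\alpha-\kappa/r}(\ln t)^l$, $\kappa\in\Lambda$.

Now use $e^I=I^\alpha G$, and subtract from $(t-y)^{\alpha-1}$ its Taylor polynomial in $y$ of a large degree $n-1$. What remains is a homogeneous kernel of size $O((y/t)^n(t-y)^{\alpha-1})$. It maps $\tilde G$ to a combination of the functions $t^{\beta-\kappa/r}(\ln t)^l$, and it maps $G-\tilde G$ to $O(t^{p-\chi})$. The Taylor polynomial produces multiples of $t^{\alpha-1-k}\int_0^ty^kG\,dy$. Each of these is a multiple of $t^{\alpha-1-k}$, plus a combination of the same kind as before, plus $O(t^{p-\chi}\ln t)$. In view of \eqref{special}, the claim is proved.
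\end{proof}

\subsection{Proof of Theorem~\ref{th_full}}

Fix $N_*$ strictly between $r(1+\bar\sigma-\alpha)$ and $r(1+\bar\sigma)$. We enlarge the class \eqref{S_def} to admit logarithms. Let $z\in\tilde\Sy_p$ mean that
\[
z^m=\sum_{\kappa\in\Lambda\cup\{0\},\ \kappa<N_*}\ \sum_l m^{-\kappa}(\ln m)^lz_{\kappa,l}(t_m)+O(m^{-N_*+\eps}t_m^{p-\eps}),\qquad z_{\kappa,l}\in\WW_{p-\eps},
\]
for every $\eps>0$. The sums are finite, and only $l=0$ occurs for $\kappa=0$. Rules (a) and (b) of \S\ref{sec_outer} are unchanged. Rule (c) remains valid for arguments that differ from a constant by an element of $\tilde\Sy_\sigma$, since $\sigma>0$. If $a\in\PP_\beta$, then $\tau^\beta a_m$ is in $\tilde\Sy_\beta$ and has positive order.

We first look for a layer correction
\begin{equation}\label{inner}
w^m=\sum_{\beta}\tau^\beta a_{\beta,m},
\end{equation}
where $\beta$ ranges as in \eqref{u_exp}. Each $a_\beta$ is to lie in $\PP_\beta\otimes\DD$, the space of finite sums of sequences in $\PP_\beta$ times elements of $\DD$.

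Expand both $F(u^m+w^m,u^{m-1}+w^{m-1})$ and $F(u^m,u^m)$ about $(u_0,u_0)$, with an integral remainder of degree at least $\bar\sigma/\sigma$. Insert \eqref{u_exp} and \eqref{inner}, and collect powers of $\tau$. The sequence $s_{m-1}^\beta-s_m^\beta$ is in $\PP_\beta$, the shift preserves $\PP_\beta$, and the terms that consist only of powers of $s_m$ cancel in the difference. Hence
\[
\NN(w)\in\sum_\beta\tau^\beta(\LL a_\beta+\phi_\beta)+\tilde\Sy_{\bar\sigma}.
\]
Here $\phi_\beta$ depends only on the $a_{\beta'}$ with $\beta'\le\beta$, and $\phi_\beta\in\PP_\beta\otimes\DD$ by invariance. By rule (c), $\NN(w)$ has positive order.

By Lemma~\ref{lem_key}, we can define $a_\beta\in\PP_\beta\otimes\DD$, in increasing order of $\beta$, by
\[
\hat\delta a_\beta=-(\hat\TT s^\beta)\,u_\beta-\LL a_{\beta-\alpha}-\phi_{\beta-\alpha}.
\]
The last two terms are omitted if $\beta-\alpha$ is not among the indices in \eqref{inner}. If $\bar\sigma\le\sigma+\alpha$, they are always omitted. Each $a_\beta$ is then a scalar sequence times $u_\beta$, and no invariance is needed. In both cases all terms $\tau^{\beta-\alpha}$ with $\beta<\bar\sigma$ cancel in \eqref{residual}. Applying Corollary~\ref{cor_trunc} to $\tilde u$, we conclude that
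\[
R(w)\in\tilde\Sy_{\bar\sigma-\alpha},\quad\text{with positive order}.
\]

Next we run the correction step \eqref{step} from this $w$. Suppose that the residual has order $\kappa\le N$. Since $\ln m=\ln M+r^{-1}\ln t_m$, its leading part is
\[
M^{-\kappa}\sum_l(\ln M)^lG_l(t_m),\qquad G_l\in\WW_{\bar\sigma-\alpha-\kappa/r-\eps}\quad\forall\,\eps>0 .
\]
As $\bar\sigma-\kappa/r>\alpha-1$, Lemma~\ref{lem_lin} gives solutions $Y_l$ of $(\pt_t^\alpha+A)Y_l=-G_l$ that lie in $\WW_{\bar\sigma-\kappa/r-\eps}$ for every $\eps>0$. Then $y:=M^{-\kappa}\sum_l(\ln M)^lY_l$ is in $\tilde\Sy_{\bar\sigma}$ and has order $\kappa$. The three terms in \eqref{step} are in $\tilde\Sy_{\bar\sigma-\alpha}$ and have order greater than $\kappa$, for the same reasons as before.

After finitely many steps the order exceeds $N$, so the residual is $O(m^{-N}t_m^{\bar\sigma-\alpha-\eps})$. Choose $\eps$ with $\bar\sigma-\eps\ge\sigma$ and $N<r(1+\bar\sigma-\eps-\alpha)$. By \eqref{err_ineq} and Lemma~\ref{lem_stab} with $p=\bar\sigma-\eps$, the error $U^m-u^m$ equals the sum of \eqref{inner} and the corrections $y$, up to $O(m^{-N}t_m^\sigma)$.

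Finally, replace each $a_\beta$ in \eqref{inner} by the terms of its expansion with $\kappa\le N$. This causes an error $O(m^{-N}t_m^\sigma)$. Each retained term $t_m^\beta m^{-\kappa}(\ln m)^l$ equals $M^{-\kappa}t_m^{\beta-\kappa/r}(\ln M+r^{-1}\ln t_m)^l$, so \eqref{full} follows.

Every $t$ with rational $t^{1/r}$ is a node for infinitely many $M$. Hence \eqref{full} determines the $Y_{\kappa,l}$ on a dense set, and they are independent of $N$ and $\bar\sigma$. \qed

\subsection{The leading term}

\begin{corollary}[exact asymptotics in positive time]\label{cor_lead}
Let A1--A3 hold with $q=2$, and let $t_m\gtrsim1$.

{\rm(i)} If $r\nu>2-\alpha$, then $U^m-u(t_m)=M^{-(2-\alpha)}\{Y(t_m)+o(1)\}$, where $Y\in\WW_{\sigma-(2-\alpha)/r}$ solves
\[
(\pt_t^\alpha+A)Y=c_\alpha\,(r\,t^{1-1/r})^{2-\alpha}\,\pt_t^2u .
\]

{\rm(ii)} Let $0<\sigma<1$ and $u-u_0-t^\sigma u_\sigma\in\WW_{\bar\sigma}$, with $\bar\sigma>\sigma$ and $u_\sigma\in D(\LL)$. Let $Z$ be the solution of $(\pt_t^\alpha+A)Z=0$ with $Z-t^{\alpha-1}u_\sigma\in\WW_{2\alpha-1}$. Then
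\[
U^m-u(t_m)=\begin{cases}
-\dfrac{c_\alpha r^{3-\alpha}\sigma(1-\sigma)}{\Gamma(\alpha)}\,M^{-(2-\alpha)}\ln M\,\{Z(t_m)+o(1)\}&\text{if }r\nu=2-\alpha,\\[10pt]
-C_*\,M^{-r\nu}\{Z(t_m)+o(1)\}&\text{if }r\nu<2-\alpha,
\end{cases}
\]
where $C_*>0$ depends only on $\alpha$, $\sigma$ and $r$.
\end{corollary}

\begin{proof}
Part (i) is the first correction step in the proof of Theorem~\ref{th_outer}, with $T_{2-\alpha}$ from Corollary~\ref{cor_trunc}.

In part (ii), $Z$ exists by Lemma~\ref{lem_lin}, because $\pt_t^\alpha t^{\alpha-1}=0$. We may assume $\bar\sigma\le\sigma+\alpha$ and $\sigma\in B$. Then \eqref{inner} becomes $w=\tau^\sigma a\,u_\sigma$, where $a\in\PP_\sigma$ and $\hat\delta a=-\hat\TT s^\sigma$.

Let $r\nu<2-\alpha$. Lemma~\ref{lem_EM} gives $\hat\TT s^\sigma=O(s_m^{-1-\eps})$ for some $\eps>0$, so $a_m=O(s_m^{\alpha-1})$ by Lemma~\ref{lem_stab}. Hence the expansion of $a$ starts with $-C_*s_m^{\alpha-1}$ for some constant $C_*$. The concavity of $s^\sigma$ and the convexity of $s^{\alpha-1}$ give
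\[
\hat\delta(-a)_m\ge\int_0^1(y^\sigma-y)\mu(s_m-y)\,dy\gtrsim s_m^{-1-\alpha}
\gtrsim\int_0^1(y^{\alpha-1}-y)\mu(s_m-y)\,dy\ge\hat\delta(s^{\alpha-1})_m .
\]
By the comparison principle for $\hat\delta$, we get $-a_m\gtrsim s_m^{\alpha-1}$. Thus $C_*>0$.

Let $r\nu=2-\alpha$, and put $C_1:=c_\alpha r^{2-\alpha}\sigma(1-\sigma)/\Gamma(\alpha)$. Lemma~\ref{lem_EM} and the identity $\pt^\alpha(s^{\alpha-1}\ln s)=\Gamma(\alpha)s^{-1}$ give
\[
\hat\delta\bigl(a+C_1s^{\alpha-1}\ln s\bigr)_m=O(s_m^{-1-\eps}).
\]
By Lemma~\ref{lem_stab}, the expansion of $a$ starts with $-s_m^{\alpha-1}(C_1\ln s_m+C_0)$, where $\ln s_m=r\ln M+\ln t_m$.

In both cases $R(w)=\TT\tilde u+\NN(0)+Aw$, up to terms of order greater than $r\nu$. The first two summands contain no logarithms and no exponents below $2-\alpha$. So the first correction step replaces $t^{\alpha-1}u_\sigma$ by $Z$ in the dominant term of $w$. It remains to apply \eqref{full} with $N$ slightly greater than $r\nu$.
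\end{proof}

\begin{remark}[order reduction as a time lag]
In (ii), suppose that $\sigma=\alpha$ and that $g$ is independent of $t$. Differentiation of \eqref{problem} and the uniqueness in Lemma~\ref{lem_lin} show that $Z=\alpha^{-1}\pt_tu$. For $1\le r<2-\alpha$ we thus have $U^m=u(t_m-C_*\tau/\alpha)+o(\tau)$ in positive time. The dominant error is a delay that does not depend on $\LL$, $f$ or $u_0$.
\end{remark}

\begin{remark}[A3 alone gives no expansion beyond $r\nu$]\label{rem_opt}
Let $0<\sigma<1$ and $r\nu<2-\alpha$. Take $X=\R$, $\LL=0$, $F=0$ and $u=t^\sigma\cos(\xi\ln t)\in\WW_\sigma$. Then
\[
U^M-u(1)=\operatorname{Re}(\tau^{\sigma+i\xi}a^\xi_M),\qquad \hat\delta a^\xi=-\hat\TT s^{\sigma+i\xi}.
\]
The function $y^{\sigma+i\xi}-y^\sigma$ is $O(\xi)$ in $\WW_{\sigma-\eps}$. By Lemma~\ref{lem_EM}, $|\hat\delta(a^\xi-a^0)_m|\lesssim\xi\,s_m^{-1-\eps}$ for small $\eps>0$, and so $|a^\xi_m-a^0_m|\lesssim\xi\,s_m^{\alpha-1}$. Therefore
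\[
M^{r\nu}\{U^M-u(1)\}=-C_*\cos(\xi r\ln M)+O(\xi)+o(1).
\]
For small fixed $\xi>0$ this is bounded and has no limit. So the error has no expansion in real powers of $M$ and logarithms with remainder $o(M^{-r\nu})$.
\end{remark}

\section{Quasilinear equations}\label{sec_quasi}

Let $\pt\Omega$ be smooth. Consider $\pt_t^\alpha u+\QQ(t,u)=g$, with the initial and boundary conditions of \eqref{problem} and
\[
\QQ(t,v):=-\sum_{k=1}^d\pt_{x_k}\bigl\{a_k(x,t,v)\,\pt_{x_k}v+b_k(x,t,v)\bigr\}+f(x,t,v).
\]
The coefficients are smooth on $\bar\Omega\times[0,1]\times\R$. As in \cite[\S5]{KK}, we assume that $0<c_a\le a_k\le\bar c_a$, that $a_k$ and $b_k$ are uniformly Lipschitz in $v$, and that $\pt_vf\ge-\lambda_0$. The scheme is
\begin{equation}\label{scheme_q}
\delta_t^\alpha U^m+\QQ(t_m,U^m)=g(t_m),\qquad U^m\in H^1_0(\Omega),\qquad U^0=u_0 .
\end{equation}
In this section $X:=L_4(\Omega)$ and $D:=W^2_4(\Omega)\cap H^1_0(\Omega)$. Since $d\le3$, one has $D\subset C^1(\bar\Omega)$. Hence $\QQ:[0,1]\times D\to X$ is smooth, and its derivatives are bounded on bounded sets.

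\begin{theorem}[error expansion]\label{th_quasi}
Suppose that $u-u_0\in\WW_\sigma(X)$ for some $\sigma\ge\alpha$, and that $u\in\WW_0(D)$. Then the conclusions of Theorem~\ref{th_outer} and Corollary~\ref{cor_extra} hold for any solution of \eqref{scheme_q}, with $K=K_0\setminus\{0,1\}$ and with the error measured in $L_2(\Omega)$.
\end{theorem}

We need a version of Lemma~\ref{lem_lin} for $A(t):=\pt_v\QQ(t,u(t))$.

\begin{lemma}\label{lem_lin_q}
For $p>\alpha-1$ and $G\in\WW_{p-\alpha}(X)$, the equation $(\pt_t^\alpha+A)Y=G$ has a solution $Y\in\WW_p(X)\cap\WW_{p-\alpha}(D)$.
\end{lemma}

\begin{proof}
One has $A\in\WW_0(\BB(D,X))$ and $Av=-\sum_k\pt_{x_k}(a_k\pt_{x_k}v+\tilde b_kv)+\tilde cv$. Uniformly in $t$, the $a_k$ are bounded in $C^1(\bar\Omega)$, the $\tilde b_k$ in $W^1_4(\Omega)$, and $\tilde c$ in $L_\infty(\Omega)$. Testing with $v^3$ shows that $\tilde A:=A+\lambda$ is accretive in $X$ for large $\lambda$. After increasing $\lambda$, elliptic regularity makes $\tilde A(t):D\to X$ an isomorphism, uniformly in $t$.

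Let $J:=(1+\eps\tilde A)^{-1}$, and let $A_\eps:=\tilde AJ$ be the Yosida approximation. It is bounded and accretive. From $\Theta A_\eps=J(\Theta\tilde A)J$, $\Theta J=-\eps J(\Theta\tilde A)J$ and $\|\eps\tilde AJ\|\le2$, we obtain
\[
\|(\Theta^kA_\eps)v\|\le C_k\|A_\eps v\|\qquad\text{uniformly in }\eps .
\]
Lemma~\ref{lem_lin} with $\LL=0$ gives $Y_\eps\in\WW_p(X)$ such that $(\pt_t^\alpha+A_\eps-\lambda)Y_\eps=G$. Put
\[
y_k:=|\Theta^kY_\eps|_{p,0},\qquad z_k:=|A_\eps\Theta^kY_\eps|_{p-\alpha,0}.
\]
Since $\pt_t^\alpha\Theta=(\Theta+\alpha)\pt_t^\alpha$, the function $v:=\Theta^kY_\eps$ solves $(\pt_t^\alpha+A_\eps-\lambda)v=G_k$, where
\[
|G_k|_{p-\alpha,0}\lesssim\Sigma_k:=1+\sum_{i<k}(y_i+z_i).
\]
Apply the norming functional of $v(t)$ to this equation. By \eqref{caputo} and accretivity, $\pt_t^\alpha\|v\|\le\lambda\|v\|+\|G_k\|$. As $p>\alpha-1$, this implies $\|v\|\le I^\alpha(\lambda\|v\|+\|G_k\|)$, and iteration gives $y_k\lesssim\Sigma_k$.

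Next, split the integral in \eqref{caputo} at $s=(1-\theta)t$, with $0<\theta\le\frac12$. This gives
\[
|\pt_t^\alpha v|_{p-\alpha,0}\le C\theta^{1-\alpha}y_{k+1}+C_\theta y_k .
\]
The equation for $v$ then yields $z_k\le C\theta^{1-\alpha}y_{k+1}+C_\theta\Sigma_k$, while $y_{k+1}\lesssim\Sigma_k+z_k$. Taking $\theta$ small, we get $z_k\lesssim\Sigma_k$. By induction, all $y_k$ and $z_k$ are bounded uniformly in $\eps$.

The space $X$ is reflexive. By the Arzel\`a--Ascoli theorem, along a sequence $\eps\to0$ one has $\Theta^kY_\eps(t)\rightharpoonup\Theta^kY(t)$ for all $k$ and $t$, with $Y\in\WW_p(X)$. It follows that $\pt_t^\alpha Y_\eps(t)\rightharpoonup\pt_t^\alpha Y(t)$. For fixed $t$, the element $JY_\eps=Y_\eps-\eps A_\eps Y_\eps$ is bounded in $D$, so it converges weakly to $Y$ in $D$. Thus $Y$ solves the equation, and $Y=\tilde A^{-1}(G+\lambda Y-\pt_t^\alpha Y)\in\WW_{p-\alpha}(D)$.
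\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_quasi}]
We repeat the proof of Theorem~\ref{th_outer}, with
\[
\NN(w)^m:=\QQ(t_m,u^m+w^m)-\QQ(t_m,u^m)
\]
and with Lemma~\ref{lem_lin_q} in place of Lemma~\ref{lem_lin}. Now $R(0)=\TT u$. The corrections $w$ and $y$ have positive order and lie in $\Sy_{\sigma-\alpha}(D)$, which is contained in $\Sy_0(D)$. The last term in \eqref{step} is
\[
\Bigl\{\int_0^1\pt_v\QQ(t_m,u^m+w^m+\theta y^m)\,d\theta-A(t_m)\Bigr\}\,y^m .
\]
By rule (c), the operator in braces is in $\Sy_0(\BB(D,X))$ and has positive order. So this term is in $\Sy_{\sigma-\alpha}(X)$ and has order greater than $\kappa$, as required.

Finally, $v^m:=u^m+w^m$ is bounded in $C^1(\bar\Omega)$. With $e:=U-v$, and norms and inner product in $L_2(\Omega)$, the calculation in the proof of \cite[Theorem~5.1]{KK} gives
\[
\langle\QQ(t_m,U^m)-\QQ(t_m,v^m),e^m\rangle\ge c_a\|\nabla e^m\|^2-C\|\nabla e^m\|\,\|e^m\|-\lambda_0\|e^m\|^2\ge-\lambda'\|e^m\|^2 .
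\]
Hence $(\delta_t^\alpha-\lambda')\|e^m\|\le\|R(w)^m\|$, and Lemma~\ref{lem_stab} completes the proof.
\end{proof}

\end{document}
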